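# Optimal scaling exponent estimation of long-range correlated noise under spikes of arbitrary density, timing and amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract**:

Spikes superimposed on long-range correlated noise (LR noise) bias the scaling exponent obtained by detrended fluctuation analysis (DFA). The singular-value decomposition (SVD) filter proposed against this bias deteriorates when one sample in ten carries a spike. We determine how well the exponent of fractional Gaussian noise can be estimated from $N$ samples when the spikes are independent of the noise and otherwise arbitrary. If a fraction $q$ of the samples, bounded away from one, is free of spikes, the minimax error is of order $\min\{1,1/(q^2\log N)\}$. An explicit algorithm attains this error without knowing $q$. Consistent estimation is therefore possible exactly when the number of spike-free samples is of larger order than $N/\sqrt{\log N}$. If the spikes also have independent fair signs, a second algorithm attains the rate $N^{-1/2}$ of clean data. It allows any acceptance probability, heterogeneous or bursty timing, and amplitudes without moments.

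## 1. Introduction

DFA [1] describes the correlations in a record by a scaling exponent $\alpha$. For fractional Gaussian noise, the standard model of LR noise, $\alpha$ is the Hurst exponent [2]. Measured records often contain random spikes (RS), which pull the estimate towards $1/2$ [3]. In [4], Nagarajan proposed an SVD filter that subtracts a scaled surrogate eigen-spectrum from that of the data. The spikes in that study were normal or uniform, with five times the standard deviation of the noise, and occurred with a constant acceptance probability $p$. The filter worked in simulations at $p=0.05$ and distorted the short time scales at $p=0.10$. No error bound was given, and it was suggested that denser spikes might not be separable from the noise.

Later work has taken three directions. Estimators based on quantiles, robust scales and robust wavelet energies [5–8] limit the influence of outliers. Their consistency theory concerns uncontaminated series, and the effect of outliers is assessed by simulation or influence functions. Estimators that model an additive disturbance [9, 10] remove its bias, but require it to be stationary white noise with finite moments. Arbitrary additive shifts have been treated for *independent* Gaussian samples by means of the empirical characteristic function [11–13]. The closest result is that of Kotekal and Gao [13]. It gives the minimax rate for the variance when fewer than half of the samples are shifted, and this rate is $1/\log N$ for a fixed shifted fraction. To our knowledge, no estimator of the scaling exponent has been proved consistent under a fixed fraction of arbitrary spikes.

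Here we construct such an estimator for every spike fraction below one. We prove that its error is optimal jointly in the record length and the clean fraction $q$, including when $q\to0$. The main difficulty is that the spikes may imitate correlations, and may corrupt every pair of samples at a given lag. We also show that independent fair signs, which the spikes of [4] have, restore the rate $N^{-1/2}$ even when the times and magnitudes are arbitrary.

Section 2 specifies the model, collects the properties of noise and spikes that we need, and gives the two algorithms. Section 3 proves the error bounds and the matching lower bound. Section 4 discusses their scope.

## 2. Separating LR noise from random spikes

The record is
$$y_t=\mu+x_t+e_t,\qquad t=1,\dots,N,$$
where $\mu$ is an unknown offset and the spike train $e$ is independent of $x$. The LR noise $x$ is centred, stationary and Gaussian, with variance $v$ and correlation
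$$\rho_\alpha(k)=\tfrac12\left(|k+1|^{2\alpha}-2|k|^{2\alpha}+|k-1|^{2\alpha}\right).$$
The unknown $\theta=(v,\alpha)$ lies in $\Theta=[1,S]\times[a,b]$, where $S>1$ and $1/2<a<b<1$ are fixed. The bound $v\ge1$ is a choice of units. Put $\beta=2-2a$ and $\kappa=2-2b$, so that $0<\kappa<\beta<1$. Unless stated otherwise, the positive constants $c$, $C$ and $N_0$ depend only on $a,b,S$. The values of $c$ and $C$ may change from line to line.

We call $e$ **$q$-admissible** if at least $qN$ of its entries are zero. Nothing else is assumed about its times, signs or magnitudes, which may be deterministic or dependent.

*Properties of the LR noise*

For $k\ge1$,
$$\rho_\alpha(k)=\alpha(2\alpha-1)\int_{-1}^1(1-|s|)(k+s)^{2\alpha-2}\,ds.\tag{1}$$

**Lemma 1.** For $a\le\alpha\le\alpha'\le b$ and $k\ge1$:

(i) $0\le\rho_\alpha(k)\le2k^{-\kappa}$;

(ii) $\rho_{\alpha'}(k)-\rho_\alpha(k)\ge(\alpha'-\alpha)k^{-\beta}$;

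(iii) $\sum_{j\in\mathbb Z}|2\rho_\alpha(j)-\rho_\alpha(j+1)-\rho_\alpha(j-1)|\le8$.

*Proof.* For $k=1$, parts (i) and (ii) follow from $\rho_\alpha(1)=2^{2\alpha-1}-1$. For $k\ge2$, the integral in (1) is nondecreasing in $\alpha$. It is at most $(k-1)^{-\kappa}$, and at least $k^{-\beta}$ by Jensen's inequality. The prefactor is at most one and has derivative at least one. This gives (i) and (ii).

By (1), $\rho_\alpha$ is convex on $k\ge1$. The terms of (iii) with $j\ge2$ therefore telescope to $\rho_\alpha(1)-\rho_\alpha(2)\le1$, and so do those with $j\le-2$. Each of the other three terms is at most 2. ∎

**Lemma 2.** Let $\xi_t$ be finitely many centred jointly Gaussian variables with common variance $V$, and let $c_t$ be complex numbers with $|c_t|\le1$. Then
$$E\Big|\sum_t c_t\big(e^{i\xi_t}-e^{-V/2}\big)\Big|^2\le\sum_{s,t}|\mathrm{Cov}(\xi_s,\xi_t)|.$$

*Proof.* The covariance of $e^{i\xi_s}$ and $e^{i\xi_t}$ is $e^{-V+\mathrm{Cov}(\xi_s,\xi_t)}-e^{-V}$. Both exponents are nonpositive, and the exponential is 1-Lipschitz on $(-\infty,0]$. ∎

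*Properties of the spikes*

With indices taken modulo $N$, define
$$\varphi(u)=\frac1N\sum_{t=1}^N e^{iue_t},\qquad \varphi_k(u)=\frac1N\sum_{t=1}^N e^{iu(e_{t+k}-e_t)}.$$
Both have modulus at most one. We use the Fejér kernel
$$F_J(z)=\sum_{|j|<J}(1-|j|/J)\,e^{ijz},$$
which is nonnegative and satisfies $F_J(0)=J$. The first part of the next lemma is van der Corput's inequality.

**Lemma 3.** (i) For every $e$, every $u$ and $1\le L<N$,
$$|\varphi(u)|^2\le\frac1L+\max_{1\le k\le L}|\varphi_k(u)|.$$
(ii) If $e$ is $q$-admissible, then for every integer $T\ge1$,
$$qT\le1+2\sum_{u=1}^T|\varphi(u)|.$$

*Proof.* The number $\varphi(u)$ is the average over $t$ of $L^{-1}\sum_{j=1}^Le^{iue_{t+j}}$. Apply the Cauchy–Schwarz inequality and expand the square. The diagonal terms contribute $1/L$, and the others at most $\max_{1\le k\le L}|\varphi_k(u)|$. For (ii), expand the left side of $N^{-1}\sum_tF_T(e_t)\ge qT$. ∎

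The following standard recurrence argument finds lags at which clean samples meet.

**Lemma 4.** Let $\pi_t\in[0,1]$ vanish outside $\{1,\dots,N\}$, with $Q=\sum_t\pi_t\ge qN$. Let $n\ge4/q$ and $d\ge1$ be integers with $nd\le N$. Then some $k\in\{d,2d,\dots,nd\}$ satisfies $\sum_t\pi_t\pi_{t+k}\ge q^2N/4$.

*Proof.* Let $P$ be the largest of these $n$ sums. The function $f(t)=\sum_{j=0}^n\pi_{t+jd}$ is supported on at most $2N$ points and has sum $(n+1)Q$. Hence
$$\frac{(n+1)^2Q^2}{2N}\le\sum_tf(t)^2\le(n+1)Q+n(n+1)P.$$
Since $Q\le(n+1)Q^2/(4N)$, it follows that $P\ge Q^2/(4N)$. ∎

The first algorithm divides the Gaussian factor of a trial parameter out of the empirical characteristic functions. It keeps the parameter if the remainder behaves like a spike train. Among the parameters kept, it chooses one that attributes the most variance to the LR noise.

**Algorithm I**

**Given**: The record $y$ and the range $\Theta$.

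**Objective**: Estimate $\alpha$ and $v$ in the presence of arbitrary spikes.

*Assumption: $e$ is $q$-admissible for some unknown $q>0$.*

**Step 1** Put $T=\lfloor\sqrt{\kappa\log N/(4S)}\rfloor$ and $\eta=T^{-2}$. For integers $1\le u\le T$ and $1\le k\le T^4$, compute
$$\Phi(u)=\frac1N\sum_{t=1}^Ne^{iuy_t},\qquad\Psi_k(u)=\frac1N\sum_{t=1}^{N-k}e^{iu(y_{t+k}-y_t)}.$$

**Step 2** For a trial value $\theta=(v,\alpha)$, put
$$A_\theta(u)=|\Phi(u)|\,e^{vu^2/2},\qquad B_\theta(k,u)=|\Psi_k(u)|\,e^{vu^2(1-\rho_\alpha(k))}.$$

**Step 3** Call $\theta\in\Theta$ *feasible* if, for all integers $1\le u\le T$ and $1\le k,L\le T^4$,
$$A_\theta(u)\le1+\eta,\qquad B_\theta(k,u)\le1+\eta,\tag{2}$$
$$A_\theta(u)^2\le\frac1L+\max_{1\le k\le L}B_\theta(k,u)+\eta.\tag{3}$$

**Step 4** The feasible set is compact. Return its point $\hat\theta=(\hat v,\hat\alpha)$ with the largest variance, breaking ties by the smallest exponent. If the set is empty, return $(1,a)$.

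Step 1 takes $O(N(\log N)^{5/2})$ operations, and the remaining search is two-dimensional.

The second algorithm compares two signed sums of the same four samples. Spikes with fair signs affect the two sums in the same way, whereas the LR noise does not.

**Algorithm II**

**Given**: The record $y$, the range $\Theta$, and numbers $q\in(0,1]$ and $m\ge1$.

**Objective**: Estimate $\alpha$ at the rate of clean data.

*Assumptions:*

(a) *The $e_t$ are independent and each has a symmetric law, which may depend on $t$.*

(b) $\sum_tP(|e_t|\le m)\ge qN$.

**Step 1** Put $n=\lceil16/q^2\rceil$, $d_1=1$ and $d_2=5n^2$. For $i=1,2$, let $\mathcal L_i$ be the list of triples $(k,l,u)$ with
$$k\in d_i\{1,\dots,n\},\qquad l\in2nd_i\{1,\dots,n\},\qquad u\in\frac1{4mn^2}\{1,\dots,n^2\}.$$

**Step 2** For each triple, form
$$W_t=y_t-y_{t+k}+y_{t+l}-y_{t+k+l},\qquad W'_t=y_t+y_{t+k}-y_{t+l}-y_{t+k+l},$$
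$$M=\frac1N\sum_{t=1}^{N-k-l}\cos uW_t,\qquad M'=\frac1N\sum_{t=1}^{N-k-l}\cos uW'_t.$$

**Step 3** In each list $\mathcal L_i$, select the first triple $(k_i,l_i,u_i)$ that maximizes $M$. At that triple, put $G_i=\log(M/M')/(4u_i^2)$.

**Step 4** Return the $\tilde\alpha\in[a,b]$ that minimizes $|R(\alpha)-\log(G_2/G_1)|$, where
$$R(\alpha)=\log\frac{\rho_\alpha(k_2)-\rho_\alpha(l_2)}{\rho_\alpha(k_1)-\rho_\alpha(l_1)}.$$
If any of these quantities is undefined, return $a$.

## 3. Results

### 3.1 Arbitrary spikes

**Theorem 1.** For $N\ge N_0$, every $q\in(0,1]$, every $\mu\in\mathbb R$, every $\theta\in\Theta$ and every $q$-admissible spike train, Algorithm I satisfies
$$E\big(|\hat\alpha-\alpha|+|\hat v-v|\big)\le C\min\Big\{1,\frac1{q^2\log N}\Big\}.$$

*Proof.* By conditioning, we may take $e$ deterministic. Throughout, $\theta=(v,\alpha)$ is the true parameter.

*The true parameter is feasible.* Apply Lemma 2 with $\xi_t=ux_t$, and again with $\xi_t=u(x_{t+k}-x_t)$. In both cases Lemma 1(i) bounds the sum of absolute covariances by $CT^2N^{2-\kappa}$. The factors in Step 2 are at most $e^{ST^2}\le N^{\kappa/4}$. The $k$ terms of $\varphi_k$ that wrap around contribute at most $k/N$. Therefore each of the differences
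$$A_\theta(u)-|\varphi(u)|,\qquad B_\theta(k,u)-|\varphi_k(u)|$$
has second moment at most $CT^2N^{-\kappa/2}+2T^8N^{-2}$.

There are at most $2T^5$ differences, and $T^2\asymp\log N$. By Chebyshev's inequality, all of them are at most $\eta/4$ in modulus, except on an event of probability at most $C/\log N$. The loss is bounded, so this event contributes at most $C/\log N$ to the risk. We work on its complement.

The true $\theta$ then satisfies (2). It satisfies (3) by Lemma 3(i), because $A_\theta^2\le|\varphi|^2+3\eta/4$. Consequently $D=\hat v-v\ge0$. Moreover, Lemma 3(ii) gives
$$qT\le2+2\sum_{u=1}^TA_\theta(u).\tag{4}$$

*The variance.* By (2) for $\hat\theta$,
$$A_\theta(u)=A_{\hat\theta}(u)e^{-Du^2/2}\le2e^{-Du^2/2}.$$
If $D>0$, then (4) gives $qT\le2+C/\sqrt D$. Since $D\le S$, this yields $D\le C/(qT)^2$.

*The exponent.* Let $\delta=|\hat\alpha-\alpha|>0$, and put $g_k=\hat v\rho_{\hat\alpha}(k)-v\rho_\alpha(k)$. By definition,
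$$A_{\hat\theta}(u)^2=A_\theta(u)^2e^{Du^2},\qquad B_{\hat\theta}(k,u)=B_\theta(k,u)e^{(D-g_k)u^2}.$$
We claim that for all $u\le T$ and $L\le T^4$,
$$A_\theta(u)^2\le\frac1L+\eta+2\exp(-\delta u^2L^{-\beta}).\tag{5}$$

Suppose first that $\hat\alpha>\alpha$. Since $\hat v\ge v\ge1$, Lemma 1 gives $g_k\ge\delta k^{-\beta}$. Multiply (3) for $\hat\theta$ by $e^{-Du^2}\le1$ to obtain
$$A_\theta(u)^2\le\frac1L+\eta+\max_{k\le L}B_\theta(k,u)e^{-g_ku^2}.$$
Now (2) for $\theta$ gives (5).

Suppose next that $\hat\alpha<\alpha$. Then
$$D-g_k=\hat v\,(1-\rho_{\hat\alpha}(k))-v\,(1-\rho_\alpha(k))\ge v\,(\rho_\alpha(k)-\rho_{\hat\alpha}(k))\ge\delta k^{-\beta}.$$
Hence (2) for $\hat\theta$ gives $B_\theta(k,u)\le2\exp(-\delta u^2k^{-\beta})$. Inserting this in (3) for $\theta$ gives (5).

We now choose $L$ separately at each frequency. Put $r=2/(1+\beta)$. Because $\beta<1$, we have $1<r<2$ and $r\beta<1$. Write $z=\sqrt\delta\,u\le T$. For $z\ge1$, take $L=\lceil z^{2r}\rceil$, so that $L\le\min\{2z^{2r},T^4\}$. Then (5) becomes
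$$A_\theta(u)^2\le z^{-2r}+T^{-2}+2\exp\big(-z^{2-2r\beta}/2\big).$$
For $z<1$, use $A_\theta(u)\le2$. In both cases,
$$A_\theta(u)\le C(1+\sqrt\delta\,u)^{-r}+1/T.$$
Since $r>1$, summation in (4) gives $qT\le4+C/\sqrt\delta$. As $\delta<1$, we conclude that $\delta\le C/(qT)^2$. Finally, the risk is always at most $C$ because $\Theta$ is bounded. ∎

Long-range correlation enters through $\beta<1$, which makes the bound on $A_\theta$ summable. The next theorem shows that no estimator has a better rate.

**Theorem 2.** Fix $q_0<1$. There are $c>0$ and $N_0$, depending only on $a,b,S,q_0$, with the following property. For $N\ge N_0$, $0<q\le q_0$ and every estimator $\alpha^*$,
$$\sup P\Big(|\alpha^*-\alpha|\ge c\min\Big\{1,\frac1{q^2\log N}\Big\}\Big)\ge\frac13.$$
The supremum is over $\theta\in\Theta$ and $q$-admissible spike trains, with $\mu=0$. The same bound holds for estimating $v$.

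*Proof.* Constants in this proof may depend on $q_0$. Decreasing $q$ enlarges the class of spike trains, so we may assume $q\ge(\log N)^{-1/2}$. We construct two exponents and two spike trains whose records have nearly the same law.

*Two exponents.* We have $\rho_\alpha(k)=\int_{-\pi}^{\pi}e^{ik\lambda}f_\alpha(\lambda)\,d\lambda$, where [14]
$$f_\alpha(\lambda)=\frac{\Gamma(2\alpha+1)\sin\pi\alpha}{\pi}\,(1-\cos\lambda)\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{-2\alpha-1}.$$
For $0<|\lambda|\le\pi$, the sum is at least $\pi^{-3}$. The same sum weighted by $\log^+|\lambda+2\pi j|$ is uniformly bounded. Hence $\partial_\alpha\log f_\alpha\ge-\Lambda$ on $[a,b]$ for some constant $\Lambda\ge1$. The term $j=0$ also shows that $f_a\ge\tau^2/(2\pi)$ for some $\tau\in(0,1]$.

Let $\delta=c_0\min\{1,1/(q^2\log N)\}$, where $c_0$ is a small constant to be fixed below. We require $\Lambda c_0\le1$ and that both
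$$\theta_0=(1,a),\qquad\theta_1=(e^{\Lambda\delta},a+\delta)$$
lie in $\Theta$. The functions $f_a-\tau^2/(2\pi)$ and $e^{\Lambda\delta}f_{a+\delta}-f_a$ are nonnegative. Let $X$ and $Z$ be independent centred stationary Gaussian sequences with these spectral densities, and let $\xi$ be independent standard white noise. Then
$$x^{(0)}=X+\tau\xi,\qquad x^{(1)}=X+Z+\tau\xi$$
are LR noises with parameters $\theta_0$ and $\theta_1$. The variance of $Z_t$ is $s^2=e^{\Lambda\delta}-1\le2\Lambda\delta$. By Lemma 1(i), $|\mathrm{Cov}(Z_0,Z_j)|\le C(1+|j|)^{-\kappa}$.

*Spikes that imitate $Z$.* Put $\gamma=q_0^{1/3}$, and fix an integer $I$ with $I/(I+1)\ge\gamma$. Set
$$U=\frac{\sqrt{8\log N}}{\tau},\qquad\Omega=IU,\qquad h=\frac{2\pi}{\Omega+U}.$$
With $\operatorname{sinc}z=(\sin z)/z$, the density
$$K(z)=\frac\Omega{2\pi}\operatorname{sinc}^2(\Omega z/2)$$
has characteristic function $\hat K(\omega)=(1-|\omega|/\Omega)_+$ and satisfies $K(z)\le z^{-2}$. For real $z$, define a measure on $h\mathbb Z$ by $Q_z(\{jh\})=hK(jh-z)$. By Poisson summation, its Fourier transform is
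$$\sum_{j\in\mathbb Z}e^{i(\omega+2\pi j/h)z}\hat K(\omega+2\pi j/h).$$
For $|\omega|\le U$, only $j=0$ contributes. Thus $Q_z$ is a probability law whose characteristic function on $[-U,U]$ is $e^{i\omega z}\hat K(\omega)$.

Given $Z$, draw the spikes $e^{(0)}_t$ independently from $Q_{Z_t}$. Draw the spikes $e^{(1)}_t$ from $Q_0$, independently of each other and of everything else. For $i=0,1$, the train $e^{(i)}$ is independent of $x^{(i)}$. Put $y^{(i)}=x^{(i)}+e^{(i)}$.

*The records are indistinguishable.* Given $(X,Z)$, each record has independent coordinates. If $Z_t=z$, the laws of $y^{(0)}_t-X_t$ and $y^{(1)}_t-X_t$ are
$$Q_z*\mathcal N(0,\tau^2)\qquad\text{and}\qquad Q_0*\mathcal N(z,\tau^2).$$
Their characteristic functions agree on $[-U,U]$ and are bounded by $e^{-\tau^2\omega^2/2}$ everywhere. By Fourier inversion, their densities differ by at most $Ce^{-\tau^2U^2/2}=CN^{-4}$. Since $K(z)\le z^{-2}$, each law puts mass at most $CN^{-2}$ outside $[z-2N^2,z+2N^2]$. Their total variation distance is therefore at most $CN^{-2}$, uniformly in $z$. Summing over $t$ and averaging over $(X,Z)$ shows that the laws of $y^{(0)}$ and $y^{(1)}$ are within $C/N$ in total variation.

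*Enough samples are clean.* Let $H(\nu)=E\operatorname{sinc}^2(\nu\xi_1/2)$. Then
$$P(e^{(0)}_t=0)=E\,hK(Z_t)=\frac I{I+1}H(\Omega s).$$
By continuity, $H\ge\gamma$ on some interval $[0,\nu_0]$. For $\nu\ge\nu_0$,
$$H(\nu)\ge\operatorname{sinc}^2(1/2)\,P(|\xi_1|\le1/\nu)\ge c_1/\nu.$$
Since $q\le\gamma^3$, these bounds give $H(\nu)\ge q/\gamma^2$ whenever $\nu\le c_1\gamma^2/q$. Now $\Omega s\le C\sqrt{\delta\log N}\le C\sqrt{c_0}/q$. For small enough $c_0$, we therefore have $P(e^{(0)}_t=0)\ge q/\gamma$. Also $P(e^{(1)}_t=0)=I/(I+1)\ge q/\gamma$.

The function $hK(z)$ is the integral of $e^{i\omega z}$ against a positive measure on $[-\Omega,\Omega]$ of mass $hK(0)\le1$. Lemma 2 and Minkowski's inequality give
$$\mathrm{Var}\Big(\frac1N\sum_thK(Z_t)\Big)\le C\Omega^2N^{-\kappa}.$$
Given $Z$, the fraction of zeros in either train has variance at most $1/N$. Its total variance is thus at most $CN^{-\kappa}\log N$. By Chebyshev's inequality, this fraction is below $q$ with probability at most $CN^{-\kappa}\log^2N$. On that event, replace the train by zero. Both trains are now $q$-admissible, and each is still independent of its noise. The total variation distance between the records still tends to zero, uniformly in $q$.

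*Conclusion.* For any estimator, the probabilities of an error of at least $\delta/2$ under the two laws sum to at least one minus this distance. One of them is therefore at least $1/3$ for large $N$. The two variances differ by $e^{\Lambda\delta}-1\ge\delta$, so the same argument applies to $v$. ∎

**Corollary.** Uniformly in $q\le q_0<1$, the minimax mean absolute error for $\alpha$ is of order $\min\{1,1/(q^2\log N)\}$. For a sequence of clean fractions $q_N$, a uniformly consistent estimator of $\alpha$ exists if and only if $q_N\sqrt{\log N}\to\infty$.

### 3.2 Spikes with independent fair signs

**Theorem 3.** Under assumptions (a) and (b) of Algorithm II, for every $N$, every $\mu\in\mathbb R$ and every $\theta\in\Theta$,
$$\big(E|\tilde\alpha-\alpha|^2\big)^{1/2}\le C\,m^2q^{-30}N^{-1/2}.$$

*Proof.* We may assume $N\ge15n^4$, since otherwise the bound is trivial. Every listed triple has $2k\le l\le10n^4$, $k\le5n^3$ and $1/(4mn^2)\le u\le1/4$.

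*Expectations.* The offset cancels in $W_t$ and $W'_t$. The Gaussian parts of these sums have variances
$$V=v\,[4-4\rho_\alpha(k)+4\rho_\alpha(l)-2\rho_\alpha(l+k)-2\rho_\alpha(l-k)],$$
$$V'=V+8v\,[\rho_\alpha(k)-\rho_\alpha(l)].$$
Both are at most $16S$. Let $\chi_t(u)=E\cos ue_t$. The four indices are distinct, so assumption (a) gives
$$EM=we^{-u^2V/2},\qquad EM'=we^{-u^2V'/2},\qquad w=\frac1N\sum_{t=1}^{N-k-l}\chi_t\chi_{t+k}\chi_{t+l}\chi_{t+k+l}.$$
Whenever $w>0$, both expectations lie in $[e^{-S/2}w,\,w]$, and
$$\frac1{4u^2}\log\frac{EM}{EM'}=v\,[\rho_\alpha(k)-\rho_\alpha(l)].\tag{6}$$

*Each list contains a triple with $w\ge n^{-2}$.* Put $\pi_t=P(|e_t|\le m)$ for $1\le t\le N$, and $\pi_t=0$ otherwise. Apply Lemma 4 to $\pi_t$ with step $d_i$. Then apply it to $\pi_t\pi_{t+k}$ with step $2nd_i$ and density $q^2/4$. This gives listed lags $k,l$ with
$$\frac1N\sum_t\pi_t\pi_{t+k}\pi_{t+l}\pi_{t+k+l}\ge\frac{q^4}{64}\ge\frac4{n^2}.$$
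Let $W_t^e$ be the spike part of $W_t$, and let $J=n^2$. If all four spikes have modulus at most $m$, then $F_J(W_t^e/(4mJ))\ge J\cos1\ge J/2$. Since $F_J\ge0$, we obtain
$$2\le\frac1N\sum_{t=1}^{N-k-l}E\,F_J\Big(\frac{W_t^e}{4mJ}\Big)\le1+(J-1)\max_uw(k,l,u),$$
where the maximum is over the listed frequencies. This proves the claim.

*Fluctuations.* The Gaussian parts of $W_t$ and $W'_t$ are signed sums of at most $2l$ first differences of $x$. By Lemma 1(iii), their absolute autocovariances sum to at most $32Sl^2$. Lemma 2 then bounds $\mathrm{Var}(M\mid e)$ by $Cl^2/N$.

Also, $E(M\mid e)=e^{-u^2V/2}N^{-1}\sum_t\cos uW^e_t$. Each summand shares a spike with at most 16 summands, so this conditional mean has variance at most $16/N$. The same bounds hold for $M'$.

Let $\Delta$ be the largest deviation of any $M$ or $M'$ from its expectation. There are $4n^4$ such statistics, so
$$E\Delta^2\le Cn^{12}/N.\tag{7}$$

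*Inversion.* By (1),
$$\rho_\alpha(k)-\rho_\alpha(l)=\alpha(2\alpha-1)(2-2\alpha)\int_{-1}^1(1-|s|)\int_{k+s}^{l+s}z^{2\alpha-3}\,dz\,ds.\tag{8}$$
Since $l\ge2k$, this is at least $c/k\ge cn^{-3}$.

The prefactor in (8) cancels in $R$. The variable $z$ is at most $l_1+1$ for the first pair of lags. For the second pair it is at least $k_2-1\ge2(l_1+1)$. Raising $\alpha$ to $\alpha'$ multiplies the integrand by $z^{2(\alpha'-\alpha)}$. Hence
$$R(\alpha')-R(\alpha)\ge2(\alpha'-\alpha)\log2\ge\alpha'-\alpha\qquad(\alpha'\ge\alpha).\tag{9}$$

Suppose that $m^2n^9\Delta$ is below a sufficiently small constant. Each selected triple has $EM\ge e^{-S/2}n^{-2}-2\Delta$, so both $EM$ and $EM'$ are at least $cn^{-2}$. Then $\log(M/M')$ differs from $\log(EM/EM')$ by at most $Cn^2\Delta$. Since $1/(4u^2)\le4m^2n^4$, the statistic $G_i$ differs from the right side of (6) by at most $Cm^2n^6\Delta$. Its relative error is at most $Cm^2n^9\Delta$, and therefore
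$$|\log(G_2/G_1)-R(\alpha)|\le Cm^2n^9\Delta.$$
By (9) and the definition of $\tilde\alpha$, we get $|\tilde\alpha-\alpha|\le Cm^2n^9\Delta$.

This last inequality is trivial when $m^2n^9\Delta$ is not small, because $|\tilde\alpha-\alpha|<1$. The theorem follows from (7) and $n\le17/q^2$. ∎

The order $N^{-1/2}$ cannot be improved even without spikes, since fractional Gaussian noise is locally asymptotically normal at that rate [15]. Theorem 3 covers the following cases.

*Heterogeneous and bursty spikes.* Let the magnitudes $|e_t|$ be any random sequence independent of $x$, with at least $qN$ of them at most $m$. Let the signs be independent fair coin tosses, independent of the magnitudes and of $x$. Conditioning on the magnitudes reduces this case to Theorem 3. The spike times may be periodic, clustered or long-range correlated.

*Homogeneous spikes.* For the spikes of [4] with $p<1$, take $q=1-p$ and $m=1$. The bound is then independent of the amplitude law. For any $p$, including $p=1$, one may instead take $q=1/2$ and any $m\ge1$ that is at least a median of $|e_t|$. For independent identically distributed spikes, symmetry can be dropped. Each of $W_t$ and $W'_t$ has two plus and two minus signs, so both spike parts have characteristic function $|Ee^{iue_1}|^4$, and the proof is otherwise unchanged.

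*Acceptance probability below one half.* Under assumption (a), suppose that $P(e_t\ne0)\le p<1/2$ for every $t$. Then $\chi_t(u)\ge1-2p$ at every frequency, so no search is needed. Take $(k_1,l_1)=(1,2)$, $(k_2,l_2)=(7,14)$ and $u_1=u_2=1/4$. The same proof, applied to these four cosine averages, gives the error bound $C(1-2p)^{-4}N^{-1/2}$. This includes $p=0.10$, where the SVD filter deteriorated.

## 4. Discussion

No fixed spike fraction below one, and no amplitude, prevents consistent estimation of the scaling exponent. This remains so when the spikes dominate the entire power spectrum, a case that the SVD filter of [4] was not designed to handle. For arbitrary spikes, the boundary lies at about $N/\sqrt{\log N}$ clean samples. With independent fair signs, a clean fraction decaying as a small power of $N$ still suffices, and a fixed clean fraction gives the rate of clean data. The trains constructed in Theorem 2 come from stationary sequences with symmetric marginals. Marginal symmetry therefore cannot replace independence of the signs.

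Several ingredients have precedents. Estimating a Gaussian variance from the decay of a characteristic function is the method of [11–13, 16]. Lower bounds obtained by matching characteristic functions on an interval appear in [13, 16]. Removing white noise by differences of variances was used in [9], and cancelling a symmetric error in a ratio of characteristic functions is related to [17]. The main new steps are constraint (3), with a window length chosen separately at each frequency, the imitation of a long-range correlated perturbation by spikes, and the four-point comparison at lags chosen from the data.

The results assume Gaussian noise from a parametric family, a compact parameter range, and spikes independent of the noise. The proof of Theorem 1 uses only continuity in $\alpha$ and Lemma 1(i)–(ii), up to constants. It therefore also covers the correlation $(1+k^2)^{\alpha-1}$ used to generate LR noise by Fourier filtering [18]. Unknown short-range correlations, which [10] allows under white-noise contamination, are not covered. We have not determined the optimal dependence on the spike fraction as it tends to zero, and the power of $q$ in Theorem 3 is not optimized. All bounds are analytical, and we make no claim about numerical performance on short records.
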